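\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\GG}{\mathscr G}
\newcommand{\TT}{\mathscr T}
\newcommand{\HH}{\mathcal H}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\GAP}{\mathsf{GAP}}
\newcommand{\Leaf}{\mathrm{Leaf}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\child}{\mathrm{child}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\N}{\mathbb N}

\title{Pouzet's Conjecture Is Unprovable from $\Pi^1_1$-Comprehension}
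\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pouzet conjectured that a hereditary graph class which is well-quasi-ordered with two vertex labels remains so with any finite number of labels, and even with labels from any well-quasi-order. Both forms were recently proved by Duron, M\"ahlmann, and Toru\'nczyk, building on work of Dumas and Lopez. We show that both are independent of $\Pi^1_1\text{-}\mathsf{CA}_0$, the strongest of the five standard systems of reverse mathematics. Already the step from two labels to three is unprovable there, even if all true $\Sigma^1_1$ sentences are added as axioms.

Over this extended theory we determine the strength of the second form exactly: it is equivalent to Friedman's gap theorem with well-quasi-ordered labels, and it does not follow from the first form. Over $\Pi^1_1\text{-}\mathsf{CA}_0$ alone, it implies the Graph Minor Theorem for bounded tree-width.
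\end{abstract}

\section{Introduction}

Label the vertices of the graphs in a class $\CC$ by elements of a quasi-order $Q$, and compare the results by induced subgraph embeddings that do not decrease labels. Call this quasi-order $\CC(Q)$. The class is \emph{$k$-WQO} if $\CC(Q)$ is a well-quasi-order (WQO) when $Q$ is an antichain of size $k$. It is \emph{$\forall$-WQO} if $\CC(Q)$ is a WQO whenever $Q$ is. For instance, cographs are $\forall$-WQO, while paths are $1$-WQO and not $2$-WQO.

In 1972 Pouzet \cite{Pou72} asked whether hereditary $2$-WQO classes are $k$-WQO for all $k$; see also \cite{DRT10}. We call this the \emph{finite form} of his conjecture. The \emph{strong form} \cite[Problems 9]{Pou24} says that they are $\forall$-WQO. Dumas and Lopez \cite{DL26} proved both for classes of bounded clique-width, and Duron, M\"ahlmann, and Toru\'nczyk \cite{DMT26} showed that there are no other classes to consider.

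\begin{theorem}[\cite{DL26,DMT26}]\label{thm:known}
Every hereditary $2$-WQO graph class has bounded clique-width and is $\forall$-WQO.
\end{theorem}

The two halves of the proof differ in character. The bound on clique-width comes from finite combinatorics and two direct uses of the hypothesis. The second half appeals to the well-quasi-ordering of trees under \emph{gap embeddings}. Friedman showed that this tree theorem is unprovable in $\Pi^1_1\text{-}\mathsf{CA}_0$ \cite{Sim85}, a system that proves Higman's lemma, Kruskal's theorem, and the minimal bad sequence lemma itself.

Is such a tool needed? Friedman's result does not say so. Pouzet's conjecture is an implication, and its hypothesis already provides a WQO. One could hope to turn a bad sequence with three labels into one with two labels by an elementary construction, without proving any class to be WQO. Our main result rules this out. Write $\CA$ for $\Pi^1_1\text{-}\mathsf{CA}_0$, and $\CA^*$ for its extension by all true $\Sigma^1_1$ sentences. In particular, every true statement of finite combinatorics is an axiom of $\CA^*$.

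\begin{theorem}\label{thm:main}
$\CA^*$ does not prove that every hereditary $2$-WQO graph class is $3$-WQO. The same holds with $k$ and $k+1$ in place of $2$ and $3$, for each $k\ge2$, and with the statement restricted to classes of bounded clique-width.
\end{theorem}

Since the conjecture is true, it is independent of $\CA^*$. This places it next to the Graph Minor Theorem \cite{FRS87}, as a problem posed for purely combinatorial reasons whose solution has to go beyond $\Pi^1_1$-comprehension.

For the strong form we identify what is needed. Let $\GAP$ be Friedman's theorem for trees that also carry labels from an arbitrary WQO (Definition~\ref{def:gap}).

\begin{theorem}\label{thm:strong}
The following statements are equivalent over $\CA^*$, and the implications $(1)\Rightarrow(2)\Rightarrow(3)$ are provable in $\CA$.
\begin{enumerate}[label=(\arabic*)]
\item Every hereditary $2$-WQO graph class is $\forall$-WQO.
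\item Every hereditary graph class that is $k$-WQO for all $k$ is $\forall$-WQO.
\item $\GAP$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:minor}
Over $\CA$, the strong form implies that for every $w$, the graphs of tree-width at most $w$ are well-quasi-ordered by minors.
\end{corollary}

The authors of \cite{DMT26} point out an analogy between their theorem and the theory of graph minors. The corollary turns it into an implication. We also separate the two conjectures.

\begin{theorem}\label{thm:separate}
Over $\CA^*$, the finite form follows from a true $\Pi^1_1$ sentence, whereas the strong form follows from no true $\Pi^1_1$ sentence. Hence the finite form does not imply the strong form.
\end{theorem}

To prove Theorem~\ref{thm:main}, we show that a single extra label can contribute as much as any given number of gap levels. For every $n$ we construct a hereditary $2$-WQO class $\DD$ whose $3$-labeled graphs encode all trees with $n$ gap levels and \emph{labels from $\DD(2)$}. The new label marks the tree, and the old ones are spent on graphs hanging from its nodes (Sections~\ref{sec:graphs} and~\ref{sec:finite}). On the other hand, the \emph{Descent Lemma} says that a fixed proof in $\CA^*$ can climb only boundedly many gap levels above a WQO that is given to it, however large that WQO is. We prove the lemma by cut elimination in Section~\ref{sec:descent}.

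The lower bound in Theorem~\ref{thm:strong} has a different reason. Each additional gap level costs one minimal bad sequence argument. These arguments cannot be chained in $\CA$, because the induction hypothesis quantifies over all label sets and is thus $\Pi^1_2$; see Freund \cite{Fre20}. Pouzet's conjecture replaces that hypothesis by a $\Pi^1_1$ statement, for which induction is available (Section~\ref{sec:strong}). The upper bound rests on an \emph{Encoding Lemma}, proved in Section~\ref{sec:encoding}.

Several ingredients are adapted from earlier work. Gap embeddings were brought to Pouzet's conjecture by Lopez \cite{Lop24}. The Encoding Lemma follows the strategy of \cite{DL26}, which combines Colcombet's splits \cite{Col07} with a replacement of long runs. We need it for Friedman's original relation and give a direct proof from Theorem~\ref{thm:known}. The cut elimination uses Buchholz's operator controlled derivations \cite{Buc92}; see \cite{Fre22} for an introduction. Ordinal analysis of $\Pi^1_1$-comprehension relative to a well-order appears in the work of Rathjen and Thomson \cite{RT20}. We need a version that goes level by level and is expressed directly by trees, so we include the argument.

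Our results concern the strength of Theorem~\ref{thm:known} and do not enlarge its combinatorial scope. They leave two questions open.

\begin{question}
What is the exact strength of the finite form?
\end{question}

\begin{question}
Does the implication $(3)\Rightarrow(1)$ of Theorem~\ref{thm:strong} hold over $\CA$?
\end{question}

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple. A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. Finite label sets are ordered as antichains, and $\CC(k)$ stands for $\CC([k])$. To \emph{substitute} a graph $M$ for a vertex $v$ is to replace $v$ by $M$ and join all of $M$ to the former neighbors of $v$. Atminas and Lozin \cite{AL15} proved that a hereditary class is $\forall$-WQO if and only if its prime graphs are. Substitution creates no new prime graphs, so we have the following.

\begin{lemma}[\cite{AL15}]\label{lem:subst}
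The closure of a hereditary $\forall$-WQO class under substitution is hereditary and $\forall$-WQO.
\end{lemma}

\paragraph{Well-quasi-orders.}
A finite or infinite sequence $q_1,q_2,\dots$ is \emph{bad} if there are no $i<j$ with $q_i\le q_j$. A WQO is a quasi-order without infinite bad sequences. A map $h$ is \emph{order-reflecting} if $h(x)\le h(y)$ implies $x\le y$. The finite bad sequences of a WQO $X$ form a well-founded tree, whose rank is denoted $o(X)$. This rank is the largest order type of a linear extension of $X$ \cite{dJP77,KT90}. So there are elements $x_\xi\in X$, for $\xi<o(X)$, with
\begin{equation}\label{eq:lin}
x_\xi\le x_\eta\quad\Longrightarrow\quad \xi\le\eta .
\end{equation}

\paragraph{Theories.}
We follow \cite{Sim09}. The theory $\CA$ is second-order arithmetic with induction for sets and comprehension for $\Pi^1_1$ formulas. Graph classes and countable quasi-orders are coded by sets of numbers, and being a WQO is a $\Pi^1_1$ property. $\CA$ proves induction for $\Pi^1_1$ formulas, the closure of WQOs under finite products and disjoint unions, and the minimal bad sequence lemma \cite{Mar96}. An argument takes place in ordinary mathematics unless a theory is named.

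\paragraph{Gap trees.}
Trees are finite and rooted, with the root on top. Each node has at most one child on side $0$ and at most one on side $1$.

\begin{definition}\label{def:gap}
Let $\TT_n(Q)$ be the set of trees in which each node $t$ has a \emph{level} $\lambda(t)\in[n]$ and a label from $Q$. A \emph{gap embedding} is a map $f$ between two such trees that preserves levels, does not decrease labels, and satisfies the following whenever $t$ is a child of $p$:
\begin{itemize}
\item $f(t)$ is a descendant of $f(p)$, on the side on which $t$ is a child of $p$;
\item all nodes strictly between $f(p)$ and $f(t)$ have level at least $\lambda(t)$.
\end{itemize}
We order $\TT_n(Q)$ by gap embeddings. The statement $\GAP(n)$ says that $\TT_n(Q)$ is a WQO for every WQO $Q$, and $\GAP$ says that $\GAP(n)$ holds for all $n$.
\end{definition}

Gap embeddings are injective and preserve least common ancestors. The next lemma is Friedman's argument \cite{Sim85}. It shows in particular that $\GAP$ is true.

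\begin{lemma}\label{lem:step}
$\CA$ proves $\GAP(1)$, and it proves that $\GAP(n)$ implies $\GAP(n+1)$ for all $n$.
\end{lemma}
\begin{proof}
$\GAP(1)$ is Kruskal's theorem for labeled binary trees, which follows from the minimal bad sequence lemma. Assume $\GAP(n)$, and suppose that $Q$ is a WQO while $\TT_{n+1}(Q)$ is not. Adding new roots to a bad sequence keeps it bad. So there is a minimal bad sequence $T_1,T_2,\dots$ among the trees whose root has level $1$. By the usual argument, the set $R$ of their proper subtrees with a root of level $1$ is a WQO.

Cut $T_i$ at each topmost non-root node of level $1$. Such a node becomes a leaf, labeled by its former subtree. Move the label of the root to a separate copy of $Q$, and lower all levels other than $1$ by one. The result is a tree $T_i'\in\TT_n(Q\sqcup Q\sqcup R)$. There is a gap embedding $T_i'\to T_j'$ with $i<j$. It sends the root to the root and cut nodes to cut nodes. The gap condition is void for nodes of level $1$, so together with the embeddings of the subtrees we get a gap embedding $T_i\to T_j$. This is a contradiction.
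\end{proof}

\section{Gap trees as graphs}\label{sec:graphs}

We represent gap trees by graphs that need no labels to be decoded. Fix $n$ and a finite nonempty set $S$ of \emph{symbols}. We use the \emph{roles}
\[
\mathsf h,\qquad \mathsf d,\qquad \mathsf a_{i,\ell}\ \ (i\in\{0,1\},\ \ell\in[n]),\qquad \mathsf s_{\ell,\sigma}\ \ (\ell\in[n],\ \sigma\in S),
\]
and number them $1,\dots,r$.

\begin{definition}
For $T\in\TT_n(S)$, the graph $G^\circ(T)$ is defined as follows.
\begin{enumerate}
\item A node $x$ with level $\ell$ and symbol $\sigma$ has a \emph{copy} $x^\rho$ for $\rho=\mathsf h$, for $\rho=\mathsf d$, for $\rho=\mathsf s_{\ell,\sigma}$, and for every $\mathsf a$-role $\rho$. The \emph{hub} $x^{\mathsf h}$ is adjacent to all other copies of $x$.
\item The copy of $x$ with role $\mathsf a_{i,\ell}$ is adjacent to $y^{\mathsf d}$ if $y$ is a descendant of $x$ on side $i$, and $\ell$ is the least level on the path from $x$ to $y$, with $x$ excluded.
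\item The \emph{frame} consists of a clique $w_1,\dots,w_{r+2}$ and vertices $z_1,\dots,z_r$. The vertex $z_i$ is adjacent to $w_1,\dots,w_i$ and to all copies with the $i$th role.
\end{enumerate}
There are no other edges. The graph $G(T)$ arises by attaching a pendant vertex $x^*$ to each hub $x^{\mathsf h}$. Let $\GG_{n,S}$ be the hereditary closure of $\{G(T):T\in\TT_n(S)\}$.
\end{definition}

\begin{lemma}\label{lem:faithful}
The following is provable in $\CA$. Let $T,T'\in\TT_n(S)$.
\begin{enumerate}[label=(\alph*)]
\item A gap embedding $f\colon T\to T'$ induces an embedding $G(T)\to G(T')$ that fixes the frame and maps $x^\rho$ to $f(x)^\rho$ and $x^*$ to $f(x)^*$.
\item For every embedding $G^\circ(T)\to G^\circ(T')$ there is a gap embedding $f\colon T\to T'$ such that each $x^{\mathsf h}$ is mapped to $f(x)^{\mathsf h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $f$ preserves descendants on either side, and it preserves incomparability. An edge from $p$ to its child $t$ becomes a path whose least level, with $f(p)$ excluded, is $\lambda(t)$. So $f$ preserves the least levels that appear in the definition.

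(b) Copies with the same role are non-adjacent. Hence a clique of copies has at most $r$ vertices, and a clique containing some $z_i$ has at most $r+1$. Thus $\{w_1,\dots,w_{r+2}\}$ is the only clique of size $r+2$, and it is mapped onto itself. The vertex $z_i$ is the only vertex outside this clique with exactly $i$ neighbors in it. So $z_i$ is fixed, and roles are preserved.

Define $f$ by the images of the hubs. The only copies adjacent to a hub are those of the same node, so $x^\rho$ is mapped to $f(x)^\rho$. By the $\mathsf s$-roles, $f$ preserves levels and symbols. If $t$ is the child of $p$ on side $i$, then the copy of $p$ with role $\mathsf a_{i,\lambda(t)}$ is adjacent to $t^{\mathsf d}$. The same adjacency for $f(p)$ and $f(t)$ gives both conditions of Definition~\ref{def:gap}.
\end{proof}

\begin{lemma}\label{lem:equiv}
$\CA$ proves that for all $n$ and $S$, the class $\GG_{n,S}$ is $\forall$-WQO if and only if $\GAP(n)$ holds.
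\end{lemma}
\begin{proof}
Let $Q$ be a WQO and let $\bot$ be a new incomparable label. Assume $\GAP(n)$. View a member of $\GG_{n,S}(Q)$ as a graph $G(T)$ in which the deleted vertices are labeled $\bot$. Label each node $x$ of $T$ by its symbol and by the tuple of labels of its copies, of $x^*$, and of the frame. These tuples form a WQO. By Lemma~\ref{lem:faithful}(a), a gap embedding of such trees yields an embedding of the labeled graphs.

Conversely, given $T\in\TT_n(Q)$, give all nodes the same symbol and form $G^\circ(T)$. Put the label of $x$ on $x^{\mathsf h}$, and put $\bot$ on all other vertices. By Lemma~\ref{lem:faithful}(b), this is an order-reflecting map to $\GG_{n,S}(Q\sqcup\{\bot\})$.
\end{proof}

\section{From two labels to three}\label{sec:finite}

Everything we need about proofs in $\CA^*$ is contained in the following lemma. The point is that $n$ and $S$ depend on the proof alone, and not on $X$. Its proof is deferred to Section~\ref{sec:descent}.

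\begin{lemma}[Descent Lemma]\label{lem:descent}
Let $\psi(X,Z)$ be an arithmetical formula. Suppose $\CA^*$ proves that for all quasi-orders $X,Z$ with $\psi(X,Z)$, if $X$ is a WQO then so is $Z$. Then there are $n\in\N$ and a finite nonempty set $S$ with the following property. If $X,Z$ are quasi-orders with $\psi(X,Z)$ and $X$ is a nonempty WQO, then there is no order-reflecting map
\[
\TT_n(S\times X)\longrightarrow Z .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\CA^*$ proves that every hereditary $k$-WQO class of bounded clique-width is $(k+1)$-WQO. Let $\psi(X,Z)$ say that $X=\CC(k)$ and $Z=\CC(k+1)$ for a hereditary class $\CC$ of bounded clique-width. This is arithmetical, because $\CC$ can be read off from $X$. Take $n$ and $S$ from the Descent Lemma.

Let $\DD$ be the closure of $\GG_{n,S}$ under substitution. By Lemmas~\ref{lem:step}, \ref{lem:equiv}, and~\ref{lem:subst}, it is hereditary and $\forall$-WQO. By Theorem~\ref{thm:known}, it has bounded clique-width. So $X:=\DD(k)$ is a nonempty WQO, and $\psi(X,Z)$ holds for $Z:=\DD(k+1)$.

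A member of $\TT_n(S\times X)$ consists of a tree $T\in\TT_n(S)$ and a graph $M_x\in\DD(k)$ for each node $x$. In $G(T)$, substitute $M_x$ for $x^*$, keeping its labels, and give the label $k+1$ to all vertices of $G^\circ(T)$. The result lies in $\DD(k+1)$.

Consider an embedding between two such graphs, built from $(T,(M_x))$ and $(T',(M'_y))$. It preserves the label $k+1$, so it maps $G^\circ(T)$ into $G^\circ(T')$. Let $f$ be the gap embedding given by Lemma~\ref{lem:faithful}(b). The vertices of $M_x$ are exactly the neighbors of $x^{\mathsf h}$ with a label in $[k]$, and likewise in the second graph. Hence $M_x$ is embedded into $M'_{f(x)}$. Our construction is therefore an order-reflecting map $\TT_n(S\times X)\to Z$, contrary to the Descent Lemma.
\end{proof}

\section{The strength of the strong form}\label{sec:strong}

An \emph{encoding} of a class $\CC$ consists of a number $n$, a finite set $S$, and a tree $T_G\in\TT_n(S)$ for each $G\in\CC$. We require that the vertices of $G$ are nodes of $T_G$, and that every gap embedding $T_H\to T_G$ restricts to an embedding of $H$ into $G$. The next lemma is proved in Section~\ref{sec:encoding}.

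\begin{lemma}[Encoding Lemma]\label{lem:encoding}
Every hereditary $2$-WQO graph class has an encoding.
\end{lemma}

Its proof need not be formalized, for the following reason.

\begin{lemma}\label{lem:formal}
$\CA^*$ proves that every hereditary $2$-WQO graph class has an encoding.
\end{lemma}
\begin{proof}
For a finite set $\mathcal F$ of graphs, let $\CC_{\mathcal F}$ be the class of graphs with no induced subgraph in $\mathcal F$. Consider the sentence: there is a set that codes, for every $\mathcal F$, either an infinite bad sequence in $\CC_{\mathcal F}(2)$ or an encoding of $\CC_{\mathcal F}$. It is $\Sigma^1_1$, and it is true by the Encoding Lemma. So it is an axiom.

It remains to show in $\CA$ that a hereditary $2$-WQO class $\CC$ has the form $\CC_{\mathcal F}$. The argument goes back to Pouzet \cite{Pou72}. Suppose $F_1,F_2,\dots$ are pairwise non-isomorphic minimal graphs outside $\CC$. Delete a vertex from each, and label the other vertices by their adjacency to it. An embedding between two of the resulting members of $\CC(2)$ extends to an embedding $F_i\to F_j$. This contradicts the minimality of $F_j$.
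\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The implication $(1)\Rightarrow(2)$ is trivial. For $(2)\Rightarrow(3)$ we argue in $\CA$. Let $\Phi(n)$ be the $\Pi^1_1$ statement that $\GG_{n,[1]}$ is $k$-WQO for all $k$. By Lemma~\ref{lem:equiv}, $\GAP(n)$ implies $\Phi(n)$. By (2) and the same lemma, $\Phi(n)$ implies $\GAP(n)$. Lemma~\ref{lem:step} now shows that $\Phi(1)$ holds and that $\Phi(n)$ implies $\Phi(n+1)$. By $\Pi^1_1$ induction, $\Phi(n)$ holds for all $n$, and hence so does $\GAP(n)$.

For $(3)\Rightarrow(1)$ we argue in $\CA^*$. Take an encoding of the given class $\CC$ from Lemma~\ref{lem:formal}. For a $Q$-labeled graph $G$, copy its labels to the corresponding nodes of $T_G$, and label the other nodes $\bot$. This is an order-reflecting map
\begin{equation}\label{eq:enc}
\CC(Q)\longrightarrow\TT_n\bigl(S\times(Q\sqcup\{\bot\})\bigr).
\end{equation}
If $Q$ is a WQO, then the right side is a WQO by $\GAP$.
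\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Friedman's theorem concerns unordered trees of arbitrary degree with levels in $[n]$. By \cite{FRS87}, it implies the stated minor theorem over $\CA$, so it suffices to derive it from $\GAP$. If $x$ has children $t_1,\dots,t_d$, insert a path $c_1,\dots,c_d$ of level $n+1$ below $x$, running along side $1$, and attach $t_i$ to $c_i$ on side $0$. A gap embedding $f$ maps this path into the corresponding path below $f(x)$. So it sends distinct children of $x$ below distinct children of $f(x)$, and restricts to a gap embedding of the original trees. The version with a gap condition above the root follows by first adding a root with a new label.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separate}]
The sentence ``$\TT_n([k])$ is a WQO for all $n$ and $k$'' is true and $\Pi^1_1$. By \eqref{eq:enc}, it implies the finite form over $\CA^*$.

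Now let $\pi$ be a true $\Pi^1_1$ sentence, and suppose $\CA^*+\pi$ proves the strong form, hence $\GAP$. The Kleene--Brouwer construction gives a nonempty computable linear order $X$ such that $\CA$ proves: $\pi$ holds if and only if $X$ is a WQO. Let $Z$ be the ordered sum of the quasi-orders $\TT_n([n]\times X)$, with each summand below all later ones. An infinite bad sequence in $Z$ eventually stays in one summand. So $\CA^*$ proves that if $X$ is a WQO, then so is $Z$. But $X$ is a WQO, and every $\TT_n(S\times X)$ embeds into $Z$. This contradicts the Descent Lemma, applied to a formula $\psi$ that defines $X$ and $Z$.
\end{proof}

\section{Proof of the Descent Lemma}\label{sec:descent}

We translate the given proof into a theory with finitely many inductive definitions, and then eliminate its cuts. The heights of derivations are tracked by terms that can be read as gap trees. An order-reflecting map into $Z$ would then let us descend forever through a well-founded derivation.

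\subsection{Inductive definitions}

The given proof uses finitely many true $\Sigma^1_1$ sentences. Merge them into one sentence $\exists W\chi(W)$ with $\chi$ arithmetical. Extend first-order arithmetic by predicates for $W$, $X$, $Z$, a unary predicate $Y$, and a binary predicate $\child$. Here $\child(s,s')$ means that $s'$ extends the sequence $s$ by one pair $(z,e)$ with $z\in Z$ and $e\in\N$, and that the first coordinates of $s'$ form a bad sequence in $Z$. The numbers $e$ are padding. Put
\[
\Leaf\ :=\ \neg Y(\langle\rangle)\ \vee\ \exists s\,\Bigl(Y(s)\wedge\forall s'\bigl(\neg\child(s,s')\vee\neg Y(s')\bigr)\Bigr).
\]
In $\omega$ stages, add a predicate $I_A$ for each formula $A(P,x)$ that is positive in the unary predicate variable $P$ and uses only earlier predicates. The theory $\ID$ has the following axioms, where $F$ ranges over all formulas.
\begin{itemize}
\item The basic axioms of arithmetic, the definition of $\child$, the sentences $\chi(W)$ and $\psi(X,Z)$, and the statement that $X$ and $Z$ are quasi-orders.
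\item Induction on $\N$ for $F$.
\item Induction for $F$ along the tree of finite bad sequences of $X$: if $F$ holds at each node at all of whose children it holds, then it holds at the root.
\item $\forall x\,(A(I_A,x)\to I_A(x))$, and $\forall x\,(A(F,x)\to F(x))\to\forall x\,(I_A(x)\to F(x))$.
\end{itemize}

The next lemma is the standard passage from comprehension to inductive definitions.

\begin{lemma}\label{lem:id}
$\ID$ proves $\Leaf$.
\end{lemma}
\begin{proof}
Take a model of $\ID$, with its parametrically definable sets as the second-order part. Arithmetical comprehension and induction hold. By the Kleene normal form, $\Pi^1_1$ comprehension reduces to the following: for a definable family of trees $U_e$, the set of $e$ such that $U_e$ has no definable infinite path is definable. We may absorb all parameters into $e$.

Let $I$ be the inductive predicate that contains $(e,s)$ as soon as it contains $(e,s')$ for all children $s'$ of $s$ in $U_e$. If $(e,\langle\rangle)\in I$, then the induction axiom for $I$ excludes a definable path in $U_e$. Otherwise, always moving to the least child outside $I$ defines a path. So we have a model of $\CA$ and of $\exists W\chi(W)$.

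In this model $X$ is a WQO, by induction along its tree of bad sequences. By hypothesis, $Z$ is then a WQO as well. A set $Y$ violating $\Leaf$ would define an infinite bad sequence in $Z$. The lemma follows by completeness.
\end{proof}

Fix a proof of $\Leaf$ in $\ID$. It involves finitely many inductive predicates $I_1,\dots,I_m$, where $m\ge1$. List them so that the formula $A_j$ defining $I_j$ mentions only predicates $I_i$ with $i<j$. By adding a false disjunct, we may assume that $P$ occurs in each $A_j$. Put
\[
n:=m+1,\qquad S:=\{\mathrm{const},\ \Omega_1,\dots,\Omega_m,\ +,\ \varphi,\ \vartheta_1,\dots,\vartheta_m\}.
\]
From now on, fix actual $X$ and $Z$ as in the Descent Lemma, and an actual witness $W$. Let $\alpha:=o(X)$, a nonzero countable ordinal, and take elements $x_\xi$ as in \eqref{eq:lin}.

\subsection{Ordinal terms}

Let $\Omega_0=0$, and $\Omega_j=\aleph_j$ for $j\ge1$. Let $\varphi$ be the binary Veblen function, with $\varphi(0,b)=\omega^b$. Both $+$ and $\varphi$ are weakly increasing in each argument, and their values are at least as large as each argument. Call an ordinal $\delta$ \emph{$j$-closed} if it is closed under $+$ and $\varphi$, and $\max(\alpha,\Omega_{j-1})<\delta<\Omega_j$.

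We define functions $\theta_j(b,\kappa)$, for ordinals $b$ and $\kappa<\Omega_j$, in the order $j=m,\dots,1$. Let $H_j(\delta)$ be the closure of $\delta\cup\{\Omega_j,\dots,\Omega_m\}$ under $+$, $\varphi$, and the functions $\theta_i$ with $i>j$. By recursion on $b$, let $\theta_j(b,\kappa)$ be the least $j$-closed $\delta>\kappa$ such that
\begin{equation}\label{eq:theta}
\theta_j(b',\kappa')<\delta\qquad\text{for all }\kappa'<\delta\text{ and all }b'\in H_j(\delta)\text{ with }b'<b.
\end{equation}
Such a $\delta$ is found by closing off $\omega$ times, since $\Omega_j$ is regular and $H_j(\delta)$ has cardinality below $\Omega_j$. By its definition, $\theta_j$ is weakly increasing in each argument.

\emph{Terms} are built from the constants $\xi<\alpha$ and $\Omega_1,\dots,\Omega_m$ by the binary symbols $+,\varphi,\vartheta_1,\dots,\vartheta_m$. We define the \emph{value} $|t|$ of a term by recursion. The \emph{level} of $t$ is the least $j\in[m+1]$ with $|t|<\Omega_j$. The \emph{$j$-parts} of $t$ are its maximal subterms of level at most $j$; this may be $t$ itself. Constants, $+$, and $\varphi$ have their usual meaning, and
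\[
|\vartheta_j(a,k)|:=\theta_j(|a|,\kappa),\quad\text{where $\kappa$ is the largest value of a $j$-part of $a$ or of $k$.}
\]
If there is no such part, then $\kappa=0$. The term $\vartheta_j(a,k)$ has level $j$. The level of $s+t$ and of $\varphi(s,t)$ is the larger of the levels of $s$ and $t$. We write $\omega^t$ for $\varphi(0,t)$, and use the evident terms for natural numbers and for $\omega$.

A term is \emph{$(j,\delta)$-small} if all its $j$-parts have value below $\delta$.

\begin{lemma}\label{lem:small}
Let $\delta$ be $j$-closed.
\begin{enumerate}[label=(\alph*)]
\item The $(j,\delta)$-small terms include all constants, and are closed under $+$, $\varphi$, and $\vartheta_i$ for $i>j$.
\item If $\delta=|\vartheta_j(a,k)|$, the terms $a',k'$ are $(j,\delta)$-small, and $|a'|<|a|$, then $|\vartheta_j(a',k')|<\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Constants of level at most $j$ are below $\delta$, and the others have no $j$-parts. If the composed term has level above $j$, then its $j$-parts are those of its arguments. Otherwise it is formed by $+$ or $\varphi$ from two terms of value below $\delta$.

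(b) By \eqref{eq:theta}, it suffices to show that every small term $t$ has its value in $H_j(\delta)$. We use induction on $t$. If $t$ has level at most $j$, then $|t|<\delta$. Otherwise $t$ is some $\Omega_i$ with $i\ge j$, or it is formed from small terms by $+$, $\varphi$, or some $\vartheta_i$ with $i>j$. In the last case the $i$-parts of the arguments are small too, because their $j$-parts are $j$-parts of $t$. So both arguments of $\theta_i$ lie in $H_j(\delta)$.
\end{proof}

Turn the syntax tree of a term $t$ into a tree $T(t)\in\TT_n(S\times X)$. A node gets the level of its subterm. Its label is $(\mathrm{const},x_\xi)$ if it is a constant $\xi<\alpha$, and $(\sigma,x_0)$ if it carries any other symbol $\sigma$. We identify nodes with their subterms.

\begin{lemma}\label{lem:monotone}
If $t$ has level $1$ and there is a gap embedding $f\colon T(t)\to T(t')$, then $|t|\le|t'|$.
\end{lemma}
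\begin{proof}
We first show the following, by induction on the length of the path.
\begin{quote}
$(*)$\quad If $s$ is a subterm of $u$, and no node on the path from $u$ to $s$ has smaller level than $s$, then $|s|\le|u|$.
\end{quote}
This is clear if $u$ has larger level than $s$, so let both have level $j$. If $u$ is formed by $+$ or $\varphi$, pass to the argument containing $s$. If $u=\vartheta_j(a,k)$, pass to the next node of level $j$ on the path. It is a $j$-part of $a$ or $k$, so its value is below $|u|$. This proves $(*)$.

Next we show that $|x|\le|f(x)|$ for each node $x$, starting from the leaves. For constants this follows from \eqref{eq:lin}. Let $y$ be a child of $x$, and let $y'$ be the child of $f(x)$ on the same side. The gap condition and $(*)$ give $|y|\le|f(y)|\le|y'|$. This settles $+$ and $\varphi$.

Let $x$ carry $\vartheta_j$, and let $u$ be a $j$-part of one of its arguments, with parent $p$. All nodes after $x$ on the path to $p$ have level above $j$. By the gap condition, the same holds for the nodes after $f(x)$ on the path to $f(p)$. The nodes after $f(p)$ on the path to $f(u)$ have at least the level of $u$. So the first node $u'$ of level at most $j$ after $f(x)$ on the way to $f(u)$ is a $j$-part of an argument of $f(x)$, and $|u|\le|f(u)|\le|u'|$ by $(*)$. Thus both arguments of $\theta_j$ are at least as large at $f(x)$ as at $x$.

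Finally, the image of the root has level $1$, so its value is at most $|t'|$ by $(*)$.
\end{proof}

\subsection{Infinitary derivations}

We use sentences in negation normal form, and identify closed number terms with their values. Each $I_j$ gets a \emph{superscript} $s$, which is a term of level at most $j$ or the constant $\Omega_j$. We write $I_j$ for $I_j^{\Omega_j}$.

Every sentence other than $Y(e)$ and $\neg Y(e)$ is regarded as a disjunction or a conjunction of \emph{components} $F_\iota$. A false literal about numbers, $W$, $X$, $Z$, or $\child$ is the empty disjunction. Sentences $F_0\vee F_1$ and $\exists xF(x)$ are disjunctions indexed by numbers. The atom $I_j^s(e)$ is the disjunction of the sentences $A_j(I_j^u,e)$, indexed by the terms $u$ with $|u|<|s|$. The negation of a disjunction is the conjunction of the negated components.

The \emph{rank} of $I_j^s(e)$ and of its negation is $\Omega_{j-1}+\omega^{1+|s|}$. Other literals have rank $0$, and a connective or quantifier adds $1$ to the largest rank of its arguments. Components have smaller rank. The only sentences of rank $\Omega_j$ are $I_j(e)$ and $\neg I_j(e)$. The rank of a sentence is the value of a term built from its superscripts and constants by $+$ and $\varphi$.

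For $0\le j\le m$, a \emph{$j$-hull} is a set $\HH$ of terms that contains all constants and is closed under $+$, $\varphi$, and $\vartheta_i$ for $i>j$. Let $\HH_j$ be the least $j$-hull. For a term $u$, let $\HH[u]$ be the least $j$-hull containing $\HH\cup\{u\}$. For a number $\iota$, let $\HH[\iota]=\HH$.

\begin{definition}
Let $\HH$ be a $j$-hull, $\rho$ an ordinal, and $\Gamma$ a finite set of sentences. The relation $\HH\vdash^a_{j,\rho}\Gamma$ holds if the \emph{tag} $a$ and all superscripts in $\Gamma$ belong to $\HH$, and one of the following applies. All premises have the same $j$ and $\rho$, and tags of value below $|a|$.
\begin{description}
\item[(Ax)] $Y(e),\neg Y(e)\in\Gamma$ for some $e$.
\item[($\wedge$)] $\Gamma$ contains a conjunction $F$, and $\HH[\iota]\vdash\Gamma,F_\iota$ for all its indices $\iota$.
\item[($\vee$)] $\Gamma$ contains a disjunction $F$, and $\HH\vdash\Gamma,F_\iota$ for some index $\iota$. If $\iota$ is a term, we require $\iota\in\HH$ and $|\iota|<|a|$.
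\item[(Cl)] $\Gamma$ contains some $I_i(e)$, and $\HH\vdash\Gamma,A_i(I_i,e)$.
\item[(Cut)] $\HH\vdash\Gamma,F$ and $\HH\vdash\Gamma,\neg F$, where $\rk F<\rho$.
\end{description}
\end{definition}

An immediate induction gives \emph{weakening}. We may decrease $j$, enlarge the hull and $\rho$, add sentences with superscripts in the hull, and replace $a$ by any term in the hull of at least the same value. We use this silently. In the next lemma $j$ is fixed and omitted. Put $\rho_0=0$, and $\rho_i=\Omega_i+1$ for $i\ge1$.

\begin{lemma}\label{lem:standard}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\HH\vdash^a_\rho\Gamma,F$ for a conjunction $F$, then $\HH[\iota]\vdash^a_\rho\Gamma,F_\iota$ for each index $\iota$. If $F$ is $\neg I_i(e)$ and $s\in\HH$ has level at most $i$, then also $\HH\vdash^a_\rho\Gamma,\neg I_i^s(e)$.
\item Let $\HH\vdash^a_\rho\Gamma,F$, and let $s\in\HH$ have level at most $i$, with $|a|\le|s|$. Then $\HH\vdash^a_\rho\Gamma,F'$, where $F'$ arises from $F$ by replacing all unnegated occurrences of $I_i$ by $I_i^s$.
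\item Let $F$ be a disjunction or an atom $Y(e)$, not of the form $I_i(e)$, with $\rk F\le\rho$. If $\HH\vdash^a_\rho\Gamma,\neg F$ and $\HH\vdash^b_\rho\Gamma,F$, then $\HH\vdash^{a+b}_\rho\Gamma$.
\item Let $0\le i\le m$ and $r\in\HH$, with $|r|<\Omega_{i+1}$. If $\HH\vdash^a_{|r|}\Gamma$, then $\HH\vdash^{\varphi(r,a)}_{\rho_i}\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) go by induction on $|a|$, and (c) by induction on $|b|$. If the last rule is not applied to the distinguished sentence, we use the induction hypothesis on the premises and repeat the rule. So assume that it is applied to that sentence.

(a) Apply the induction hypothesis to the premise with index $\iota$. For the second statement, apply it to the premises with an index of value below $|s|$, and conclude by ($\wedge$).

(b) Only $F=I_i(e)$ needs attention. An index used by ($\vee$) has value below $|a|\le|s|$, so it is also an index of $I_i^s(e)$. Suppose the rule is (Cl), with a premise tagged $a'$. Use the induction hypothesis twice, to replace $I_i(e)$ by $I_i^s(e)$ and $A_i(I_i,e)$ by $A_i(I_i^{a'},e)$. Then apply ($\vee$) with index $a'$.

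(c) In the case of (Ax) we have $\neg F\in\Gamma$, and the first derivation suffices. In the case of ($\vee$), with index $\iota$ and a premise tagged $b'$, the induction hypothesis gives $\Gamma,F_\iota$ with tag $a+b'$. Part (a) gives $\Gamma,\neg F_\iota$ with tag $a$. Now cut on $F_\iota$.

(d) We use induction on $|r|$, with a side induction on $|a|$. The only case in which we cannot repeat the last rule is a cut whose rank $|r'|$ satisfies $\rho_i\le|r'|<|r|$, where $r'\in\HH$. No $\Omega_l$ with $l\ge1$ lies in this range. By the side induction, the premises are derivable with cut rank $\rho_i$ and tags $b_0,b_1$ of value below $|\varphi(r,a)|$. Part (c) combines them into a derivation with cut rank $|r'|$. The main induction hypothesis then gives cut rank $\rho_i$ and tag $\varphi(r',b_0+b_1)$. Its value is below $|\varphi(r,a)|$, because that ordinal is closed under $+$ and $\varphi(|r'|,\cdot)$.
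\end{proof}

\begin{lemma}\label{lem:embed}
There are a term $a$ and $N\in\N$ with $\HH_m\vdash^a_{m,\,\Omega_m+N}\Leaf$.
\end{lemma}
\begin{proof}
If the superscripts of $F$ lie in $\HH$, then $F,\neg F$ is derivable from $\HH$ without cuts and with tag $\omega^{\rk F+1}$. This follows by induction on the rank, using ($\vee$) and then ($\wedge$). The condition on indices holds because $\rk A_j(I_j^u,e)\ge|u|$. All these tags are below $g:=\omega^{\Omega_m+\omega}$. For tags of value at least $g$, the requirement $|\iota|<|a|$ in ($\vee$) is automatic.

We derive the axioms used in the proof of $\Leaf$. True sentences not involving $Y$ or any $I_j$ have derivations with finite tags. The equality axioms follow from the tautologies above, and the closure axioms from these and (Cl). For an induction axiom with hypothesis $\Hyp$ and formula $F$, we derive the following without cuts.
\begin{itemize}
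\item For $\N$: the set $\neg\Hyp,F(e)$ with tag $g+\omega^{e+1}$.
\item For $X$: the set $\neg\Hyp,F(s)$ with tag $g+\omega^{\xi+1}$, if $s$ is a nonempty bad sequence of rank $\xi$. Here $\xi<\alpha$, so it is a constant. For the empty sequence we use the tag $g+\Omega_1$.
\item For $I_j$: the set $\neg\Hyp,\neg I_j^s(e),F(e)$ with tag $g+\omega^{s+1}$, from the hull $\HH_m[s]$.
\end{itemize}
The proofs are by induction on $e$, on $\xi$, and on $|s|$. In the first two cases, we collect the derivations for the predecessors, combine them with the tautology for $F$, and instantiate $\neg\Hyp$. This takes finitely many rules. In the third case, let $|u|<|s|$. By induction on the positive formula $A_j$, the derivations for $u$ yield
\[
\neg\Hyp,\ \neg A_j(I_j^u,e),\ A_j(F,e)
\]
with a tag exceeding $g+\omega^{u+1}$ by a finite amount. Finitely many further rules replace $A_j(F,e)$ by $F(e)$. Then ($\wedge$) over all $u$ completes the step.

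These tags do not depend on the number parameters of $F$, so the universal closures are derivable as well. Finally, replay the finite proof from Lemma~\ref{lem:id}, using ($\wedge$) for universal quantifiers. It requires cuts on instances of finitely many formulas, and each of these has rank below $\Omega_m+\omega$.
\end{proof}

Call $\Gamma$ \emph{$j$-positive} if $\neg I_j$, with superscript $\Omega_j$, does not occur in it, and no $I_i^s$ with $i>j$ occurs in it at all. For a term $k$ of level at most $j$, let $k^+$ be the least $j$-closed ordinal above $|k|$.

\begin{lemma}[Collapsing]\label{lem:collapse}
Let $1\le j\le m$, let $\Gamma$ be $j$-positive, and let $k$ have level at most $j$. Suppose that $\HH\vdash^a_{j,\rho_j}\Gamma$ and that all terms of $\HH$ are $(j,k^+)$-small. Then every $(j-1)$-hull $\HH'\supseteq\HH\cup\{k\}$ satisfies
\[
\HH'\vdash^{b}_{j-1,\,|b|}\Gamma,\qquad\text{where } b:=\vartheta_j(a,k).
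\]
\end{lemma}
\begin{proof}
We use induction on $|a|$, for all $\HH$, $\HH'$, $\Gamma$, and $k$. Let $\delta:=|b|$, so that $\delta\ge k^+$. Note that every term in $\HH$ of level at most $j$ has value below $k^+$.

Suppose first that the last rule is not a cut of rank $\Omega_j$. Then all premises are $j$-positive. If the rule is ($\wedge$) with terms $u$ as indices, then it is applied to some $\neg I_i^s(e)$ where $s\in\HH$ has level at most $j$. So $|u|<|s|<k^+$, and all terms of $\HH[u]$ are $(j,k^+)$-small by Lemma~\ref{lem:small}(a). Hence in every case the induction hypothesis applies to the premises, with the same $k$. By Lemma~\ref{lem:small}(b), their new tags have value below $\delta$. A term index of ($\vee$), or the rank of a cut, is given by a term in $\HH$ of level at most $j$, so it is below $\delta$. We may therefore repeat the rule.

It remains to consider a cut with premises $\Gamma,I_j(e)$ and $\Gamma,\neg I_j(e)$, tagged $a_0$ and $a_1$. Put $s:=\vartheta_j(a_0,k)$. Then $s\in\HH'$, and $k^+\le|s|<\delta$ by Lemma~\ref{lem:small}(b). The induction hypothesis for the first premise, followed by Lemma~\ref{lem:standard}(b), gives
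\[
\HH'\vdash^s_{j-1,\delta}\Gamma,I_j^s(e).
\]
By Lemma~\ref{lem:standard}(a), the second premise gives $\HH[s]\vdash^{a_1}_{j,\rho_j}\Gamma,\neg I_j^s(e)$. This set is $j$-positive, and all terms of $\HH[s]\subseteq\HH'$ are $(j,s^+)$-small. So the induction hypothesis applies with $s$ in place of $k$. It yields a derivation of $\Gamma,\neg I_j^s(e)$ from $\HH'$ whose tag is $\vartheta_j(a_1,s)$ and whose cut rank is the value of that tag. This value is below $\delta$, again by Lemma~\ref{lem:small}(b). The rank $\Omega_{j-1}+\omega^{1+|s|}$ of $I_j^s(e)$ is below $\delta$ too, so a cut completes the proof.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of the Descent Lemma]
By Lemmas~\ref{lem:embed} and~\ref{lem:standard}(d), we have $\HH_m\vdash^a_{m,\rho_m}\Leaf$ for some $a$. For $j=m,\dots,1$, apply Lemma~\ref{lem:collapse} with $k=0$ and $\HH'=\HH_{j-1}$, and then Lemma~\ref{lem:standard}(d) with $i=j-1$. The smallness hypothesis holds by Lemma~\ref{lem:small}(a). We end with a cut-free derivation of $\Leaf$ whose tag has level $1$. All its other tags have smaller value, so they have level $1$ as well.

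Suppose that $h\colon\TT_n(S\times X)\to Z$ is order-reflecting, and put $z(a):=h(T(a))$. By Lemma~\ref{lem:monotone}, if tags $a_1,a_2,\dots$ have strictly decreasing values, then $z(a_1),z(a_2),\dots$ is bad.

We walk from the conclusion of the derivation towards its premises. Along the way we maintain a finite sequence $C=(s_0,\dots,s_l)$ with $s_0=\langle\rangle$ and $\child(s_i,s_{i+1})$ for all $i<l$. Initially $l=0$. Our invariant is that each sentence of the current set $\Gamma$ is one of the following:
\begin{itemize}
\item $\Leaf$, its existential disjunct, or an instance $D(s):=Y(s)\wedge E(s)$ of that disjunct, where $E(s)$ is the universal part;
\item $Y(s)$ with $s\notin C$, or $\neg Y(s)$ with $s\in C$, or $E(s)$ with $s\in C$;
\item $\neg\child(s_i,s_{i+1})\vee\neg Y(s_{i+1})$, or the false literal $\neg\child(s_i,s_{i+1})$.
\end{itemize}
So $\Gamma$ is not an instance of (Ax), contains no true literal, and does not admit (Cl). At a rule ($\vee$) we move to the premise. At a rule ($\wedge$) for $D(s)$, we choose the component $E(s)$ if $s\in C$, and $Y(s)$ otherwise. At a rule ($\wedge$) for $E(s_i)$, we choose the index $s_{i+1}$.

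If $i=l$ in the last case, we first have to define $s_{l+1}$. Append to $s_l$ the pair $(z(a),e)$, where $a$ is the current tag, and $e$ is chosen so that $Y(s_{l+1})\notin\Gamma$. The earlier entries came from tags of larger value, so $\child(s_l,s_{l+1})$ holds.

Every step preserves the invariant, so the walk never ends. Its tags form an infinite decreasing sequence of ordinals, a contradiction.
\end{proof}

\section{Proof of the Encoding Lemma}\label{sec:encoding}

Fix a hereditary $2$-WQO class $\CC$. By Theorem~\ref{thm:known}, it is $\forall$-WQO and has clique-width at most $k$ for some $k$. We start from parse trees of its graphs and rearrange them until gap embeddings preserve adjacency.

\subsection{Parse trees and splits}

A \emph{parse tree} of $G$ is a full binary tree with the following data. Each vertex of $G$ is a leaf, and all other leaves are \emph{blank}. Every leaf has a color in $[k]$, every non-root node $t$ has a map $f_t\colon[k]\to[k]$, and every inner node $p$ has a relation $E_p\subseteq[k]^2$.

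For $t$ below $s$, let $f_{s,t}$ be the composition of the maps on the way up from $t$ to $s$. Thus $f_{p,t}=f_t$ for the parent $p$, and $f_{s,u}=f_{s,t}f_{t,u}$. Let $V_t$ be the set of vertices at or below $t$. The color $c_t(v)$ of $v\in V_t$ at $t$ is the image of its leaf color under $f_{t,v}$. Put $U_t:=c_t(V_t)$. We require that vertices $u$ on side $0$ and $v$ on side $1$ of $p$ are adjacent if and only if $(c_p(u),c_p(v))\in E_p$. Every graph in $\CC$ has a parse tree, because NLC-width is at most clique-width \cite{Joh98}.

Given levels $\lambda(t)\in[N]$, two comparable nodes are \emph{neighbors} if they have the same level and no node between them has a smaller level. On a path starting at the root, this is an equivalence relation. Colcombet's theorem on forward Ramseyan splits \cite{Col07} provides $N$, depending only on $k$, such that every parse tree can be given levels with the following property.
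\begin{quote}
(R)\quad Let $x,y,x',y'$ be neighbors on the path from the root to a vertex, with $x$ strictly above $y$ and $x'$ strictly above $y'$. Then $f_{x,y}f_{x',y'}=f_{x,y}$.
\end{quote}
From now on, parse trees come with such levels.

The \emph{upper neighbor} of $z$ is its closest neighbor strictly above it. Call $z$ \emph{initial} if it has none. If it has an upper neighbor $x$, call $z$ \emph{soft} if $f_{x,z}$ is injective on $U_z$, and \emph{tight} otherwise. A \emph{chain} of length $L$ is a sequence $y_0,\dots,y_L$ in which each $y_i$ with $i\ge1$ is tight and has upper neighbor $y_{i-1}$.

For such a chain, put $g_i:=f_{y_{i-1},y_i}$. Since $y_L$ is tight, there is a vertex below it, and (R) gives $g_ig_j=g_i$ for all $i,j$. It follows that each $g_i$ is injective on the image of each $g_j$, since $g_jg_ig_j=g_j$. Define the \emph{blocks} $B_i:=V_{y_i}\setminus V_{y_{i+1}}$ for $i<L$, and $B_L:=V_{y_L}$. The blocks $B_1,\dots,B_L$ are nonempty. Indeed, if $B_i=\emptyset$ with $1\le i<L$, then $U_{y_i}$ lies in the image of $g_{i+1}$, and $y_i$ is soft.

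For $v\in V_{y_0}$, write $c(v):=c_{y_0}(v)$. For $u\in V_{y_0}\setminus B_L$, let $K(u)$ be the set of colors $\gamma$ such that a vertex with color $\gamma$ at $y_L$ would be adjacent to $u$. For $u\in B_L$, put $K(u):=\emptyset$. If $u\in B_i$ and $v\in B_j$ with $j\ge i+2$, then
\begin{equation}\label{eq:far}
uv\in E(G)\quad\Longleftrightarrow\quad c(v)\in K(u).
\end{equation}
To see this, let $\gamma:=c_{y_j}(v)$. The color of $v$ at $y_{i+1}$ is $g_{i+2}(\gamma)$. A vertex with color $c(v)=g_1(\gamma)$ at $y_L$ has the same color $g_{i+2}g_1(\gamma)=g_{i+2}(\gamma)$ at $y_{i+1}$.

\subsection{Removing long chains}

A \emph{cut} of a chain is a partition $V_{y_0}=X\cup Y$ with $B_0\cup B_1\subseteq X$ and $B_{L-1}\cup B_L\subseteq Y$, such that \eqref{eq:far} holds for all $u\in X$ and $v\in Y$.

\begin{claim}\label{cl:cut}
There is $L\ge4$ such that every chain of length $L$ in a parse tree of a graph in $\CC$ has a cut.
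\end{claim}
\begin{proof}
Otherwise, take a sequence of chains without cuts, in which the length of each exceeds the sizes of all earlier graphs by at least $4$. For each chain, consider the graph induced by $V_{y_0}$. Label a vertex $v$ by $c(v)$, by $K(v)$, and by whether it lies in the first two blocks, in the last two, or in neither. These labeled graphs come from $\CC$, so one of them, $H$, embeds into a later one, of length $L'$ say.

The image of $H$ misses a block $B'_a$ with $2\le a\le L'-2$. Let $X$ be the preimage of the blocks before $B'_a$, and $Y$ the preimage of those after it. Equation \eqref{eq:far} in the later graph and the preservation of labels show that $(X,Y)$ is a cut. This is a contradiction.
\end{proof}

Fix this $L$. Given a chain of length $L$ and level $\ell$ with a cut $(X,Y)$, we \emph{double} it as follows. Take two copies of the subtree at $y_0$. In the \emph{upper} copy, make the vertices of $Y$ blank and remove everything strictly below $y_L$. In the \emph{lower} copy, make the vertices of $X$ blank. Put the root $z$ of the lower copy in the place of $y_L$ in the upper copy, keeping the map $f_{y_L}$. The result replaces the subtree at $y_0$. All nodes keep their levels.

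\begin{claim}\label{cl:double}
Doubling yields a parse tree of the same graph that satisfies \textup{(R)}. The node $z$ is soft. The upper copy of $y_1$ and its ancestors keep their vertex sets and colors. If there was no chain of length $L$ at levels below $\ell$, then none is created.
\end{claim}
\begin{proof}
A vertex $v\in Y$ lies below $y_2$. At the upper copy of $y_1$ it now has color $g_2(c(v))=g_2g_1g_2(c_{y_2}(v))=c_{y_1}(v)$. This proves the statement on vertex sets and colors. So adjacencies to vertices outside $V_{y_0}$ are unchanged. Those within $X$ and within $Y$ are copied, and those between $X$ and $Y$ are correct by the definition of a cut. The node $z$ is soft because $U_z$ lies in the image of $g_1$.

The path from the root to a vertex changes only for $v\in Y$. There, a copy of the path from $y_0$ to $y_L$, with composite map $g_1$, is inserted just above $y_0$. It contains no level below $\ell$. Since the old path continues through $y_1$ and $g_1g_1=g_1$, maps between nodes of level below $\ell$ are unchanged. Classes of neighbors of level above $\ell$ are copies of old classes on paths to vertices. In the class of $y_0$, each map $h$ between neighbors is a product of old maps of this class and maps $g_i$. So it satisfies $hg_1=h$ and $g_1h=g_1$. Any two such maps then satisfy $hh'=hg_1h'=hg_1=h$. This proves (R).

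Finally, a tight node of level below $\ell$ is a copy of an old node. Its upper neighbor is a copy of the old upper neighbor, the map between them is the same, and its set $U$ has not grown. So new chains at these levels come from old ones.
\end{proof}

\begin{claim}\label{cl:nochain}
Every graph in $\CC$ has a parse tree with no chain of length $L$.
\end{claim}
\begin{proof}
For $\ell=1,\dots,N$ in turn, double chains of length $L$ and level $\ell$ as long as there are any. By Claims~\ref{cl:cut} and~\ref{cl:double}, it suffices to show that each stage terminates.

A \emph{head} is a non-tight node of level $\ell$. A node $w$ is a \emph{stop} if $V_w\ne\emptyset$ and $w$ is a leaf, a head, or of level below $\ell$. The \emph{items} of a head $x$ are the topmost stops strictly below $x$. Let $\nu_s$ be the total number of items of the heads $x$ with $|V_x|=s$. We show that doubling decreases $(\nu_{|V(G)|},\dots,\nu_1)$ lexicographically.

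Let $x$ be the first head reached from $y_1$ by passing to upper neighbors. There is no stop after $x$ on the path to $y_L$. So the nonempty blocks $B_{L-1}$ and $B_L$ are unions of vertex sets of items, and at least two items of $x$ have all their vertices in $Y$. After doubling, every vertex of $V_x$ lies at or below one of the following stops: the node $z$, or the surviving or upper copy of an old item not contained in $Y$. Thus $x$ has fewer items than before.

Heads that are not below $x$ keep their vertex sets and items. Neither before nor after doubling is there a head after $x$ on the path to $y_1$. So every head strictly below $x$ misses $B_1$ or $B_L$, and has fewer vertices than $x$. Hence $\nu_{|V_x|}$ decreases, and no $\nu_s$ with larger $s$ changes.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of the Encoding Lemma]
For $G\in\CC$, take a parse tree as in Claim~\ref{cl:nochain}. Put $d(t):=0$ if $t$ is soft, $d(t):=1$ if $t$ is initial, and $d(t):=d(x)+1$ if $t$ is tight with upper neighbor $x$. Then $d(t)\le L$. Let the \emph{new level} of $t$ be the pair $(\lambda(t),d(t))$. We order these pairs lexicographically and identify them with $[n]$, where $n:=N(L+1)$.

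The \emph{data} of a node $t$ are its new level, $U_t$, $f_t$, $E_t$ (where defined), and whether it is a vertex. Its symbol consists of its own data and those of its children. There are finitely many symbols. With the new levels, this defines $T_G$.

We need one observation. Let $u$ be strictly above $w$, with the same data, and suppose that no node between them has a smaller new level. Then
\begin{equation}\label{eq:same}
c_u(v)=c_w(v)\qquad\text{for all }v\in V_w .
\end{equation}
Indeed, $u$ and $w$ are neighbors, so $w$ is not initial. If $w$ were tight, its upper neighbor would have a smaller new level, although it is $u$ or lies between $u$ and $w$. So $d(u)=d(w)=0$, and $u$ is soft. Let $x$ be the upper neighbor of $u$. By (R),
\[
f_{x,u}(c_u(v))=f_{x,u}f_{u,w}(c_w(v))=f_{x,u}(c_w(v)).
\]
Both colors lie in $U_u=U_w$, on which $f_{x,u}$ is injective. This proves \eqref{eq:same}.

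Now let $e\colon T_H\to T_G$ be a gap embedding. It maps vertices to vertices. We show that $c_{e(t)}(e(v))=c_t(v)$ for $v\in V_t$, by induction up the tree. At a leaf this holds because $U_t$ is preserved. Let $t$ be a child of $p$, and let $u$ be the child of $e(p)$ on the same side. The nodes $t$, $e(t)$, and $u$ have the same data. Either $u=e(t)$, or the gap condition lets us apply \eqref{eq:same} to $u$ and $e(t)$. In both cases $c_u(e(v))=c_t(v)$. Applying $f_u=f_t$ gives the statement for $p$.

So $e$ preserves least common ancestors, sides, the relations $E_p$, and all colors. It therefore restricts to an embedding of $H$ into $G$.
\end{proof}

\end{document}
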